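\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\D}{\mathfrak D}
\newcommand{\F}{\mathfrak F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sig}{\boldsymbol\Sigma^1_2}
\newcommand{\ov}{\overline}
\newcommand{\res}{{\restriction}}
\newcommand{\defn}{\textbf}

\title{Disjoint-union Partial Algebras Need Linearly Many Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirsch and McLean proved that the partial algebras representable by sets or
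partial functions, under disjoint union or subset complement, have no finite
axiomatisation. We prove that they have no axiomatisation with finitely many
variables. More exactly, the number of variables needed to define
representability on algebras with at most $n$ elements is $\Theta(n)$, even
if infinite conjunctions and counting quantifiers are allowed.

Complete representability was known not to be first-order definable. We find
its exact complexity: on countable algebras it is $\Sig$-complete.

These results cover all of Hirsch and McLean's signatures that have a partial
operation and omit intersection. When intersection is present, we give finite
axiomatisations for partial functions, with or without composition. This
solves a problem of theirs and yields a dichotomy: each class is either
finitely axiomatisable or needs linearly many variables.
\end{abstract}

\maketitle

\section{Introduction}

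Families of sets closed under disjoint unions have long been studied, as
Dynkin systems in measure theory and as concrete logics in the foundations of
quantum mechanics \cite{Gudder}. They are much harder to recognise abstractly
than fields of sets. Already in 1971, Greechie pasted boolean algebras
together to obtain finite orthomodular lattices with no states, and hence no
representation by sets \cite{Greechie}.

On partial functions, the corresponding operation underlies separation logic
\cite{Reynolds}. With this motivation, Hirsch and McLean \cite{HM} studied
representability for signatures built from disjoint union, subset complement,
intersection, composition and zero. Their main result is that, with a partial
operation present and intersection absent, the representation class is not
finitely axiomatisable. They also showed that the complete-representation
class is then not closed under elementary equivalence. With intersection
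present they found finite axiomatisations for sets, and left the case of
partial functions open.

The closest other work concerns computational hardness. Building on
\cite{Gottlob,AGK}, Jackson proved that a robust form of 1-in-3
satisfiability is NP-complete \cite{Jackson}; see also \cite{HJ}. Jackson,
Ren and Zhao \cite{JRZ} and Gao, Jackson, Ren and Zhao \cite{GJRZ} applied
such results to semirings whose multiplication is disjoint union made total.
NP-hardness of disjoint-union representability is implicit in this work.
Hardness does not, however, exclude an infinite list of axioms that reuse a
few variables, since such a list can define even an undecidable class of
finite structures.

In this paper we exclude such axiomatisations, with a bound that is optimal
up to a constant factor. We use the method of Cai, F\"urer and Immerman
\cite{CFI}, as developed for constraint satisfaction in \cite{ABD,DW}. The
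known lower bounds concern the existence of one solution. A representation
needs enough solutions to witness every undefined sum, so we require an
encoding that provides these while keeping linear size and the symmetries of
the constraints.

Section~\ref{defs} contains the definitions and Section~\ref{systems} the
encoding. In Section~\ref{nonax} we prove the main result, that $\Theta(n)$
variables are needed (Theorem~\ref{main}). In Section~\ref{complete} we show
that complete representability is $\Sig$-complete (Theorem~\ref{sigma}).
Section~\ref{meet} gives the finite axiomatisations with intersection
(Theorem~\ref{finite}) and the resulting dichotomy. Section~\ref{dec} answers
the other two problems of \cite{HM}.

\section{Partial Algebras and Their Representations}\label{defs}

We begin with the notions from \cite{HM} that we need. Structures are
nonempty throughout.

\begin{definition}
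A \defn{set signature} is a subset of $\{\sqcup,\ominus,\wedge,0\}$ and a
\defn{function signature} is a subset of $\{\sqcup,\ominus,\wedge,{;},0\}$.
We always require at least one of $\sqcup,\ominus$ to be present. A signature
is \defn{intersection-free} if it omits $\wedge$.

The symbols have the following concrete meanings. For sets, $a\sqcup b$ is
$a\cup b$, defined exactly when $a$ and $b$ are disjoint. For partial
functions, viewed as sets of pairs, it is $a\cup b$, defined exactly when the
domains are disjoint. In both cases $c\ominus a$ is $c\setminus a$, defined
exactly when $a\subseteq c$. The symbols $\wedge$, $;$ and $0$ stand for
intersection, left-to-right composition and $\emptyset$.

A \defn{$\sigma$-representation} of a partial algebra is an injection
$a\mapsto a^\theta$ into sets or partial functions, according to the kind of
$\sigma$, such that each operation of $\sigma$ is defined on a tuple if and
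only if its concrete counterpart is defined on the image, and $\theta$
preserves the value.
\end{definition}

Write $P(a,b,c)$ for `$a\sqcup b=c$ or $c\ominus a=b$', omitting a disjunct
if its symbol is absent. In a representation, $P(a,b,c)$ holds exactly when
$c^\theta$ is the disjoint union of $a^\theta$ and $b^\theta$. For functions
this uses the fact that disjoint subsets of a function have disjoint domains.

\begin{definition}
Put $a\lesssim c$ if $a=c$ or $P(a,b,c)$ for some $b$. A set $S$ is
\defn{pairwise combinable} if for all distinct $a,b\in S$ there is $c$ with
$P(a,b,c)$. A representation $\theta$ is \defn{complete} if
$a^\theta=\bigcup_{s\in S}s^\theta$ whenever $a$ is the $\lesssim$-supremum
of a pairwise combinable set $S$.
\end{definition}

This covers both $\lesssim$-completeness and $\lesssim'$-completeness in the
sense of \cite{HM}.

\begin{lemma}\label{small}
A finite representable $\A$ has a representation on $O(|\A|^4)$ base points.
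A countable completely representable $\A$ has a complete representation on a
countable base.
\end{lemma}

\begin{proof}
Given $\theta$, choose a set $W$ of at most $3|\A|^2$ base points that
witnesses every inequality $a\ne b$ and every undefined instance of $\sqcup$
and $\ominus$. For sets, intersect each $a^\theta$ with $W$. For functions,
restrict each $a^\theta$ to
$Y=W\cup\{b^\theta(x)\mid b\in\A,\ x\in W\cap\operatorname{dom}b^\theta\}$.
If composition is present then $Y$ is closed under all the functions, so
restriction preserves composition. It also preserves differences,
intersections and arbitrary unions, and it retains the witnesses.
\end{proof}

The next notion lets us treat all intersection-free signatures at once.

\begin{definition}
A \defn{sum table} is a set with a partial operation $\sqcup$, an element $0$
and an involution $a\mapsto\ov a$, such that
\begin{itemize}
\item $a\sqcup0=a$,
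\item $a\sqcup b=c$ implies $a\sqcup\ov c=\ov b$,
\item $a\sqcup a$ is defined only if $a=0$.
\end{itemize}
We write $1=\ov0$. We put $c\ominus a=b$ if and only if $a\sqcup b=c$, which
is single valued by the second condition, and we put $a\mathbin;b=0$ for all
$a,b$. Thus a sum table can be viewed as a partial algebra of any
intersection-free signature.
\end{definition}

Any representation of a sum table sends sums to disjoint unions. In
particular $0^\theta=\emptyset$, and so $1^\theta\neq\emptyset$ if $1\ne0$.

\begin{lemma}\label{table}
Let $\theta$ map a sum table $\A$ to subsets of $X$, with
$\ov a^{\,\theta}=X\setminus a^\theta$. Suppose $\theta$ sends defined sums
to disjoint unions, and $a^\theta\cap b^\theta\ne\emptyset$ whenever
$a\sqcup b$ is undefined. Then $\theta$ is a representation for every
intersection-free set signature. For $*\notin X$, the map
$a\mapsto a^\theta\times\{*\}$ is a representation for every
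intersection-free function signature, and it is complete if $\theta$ is.
\end{lemma}

\begin{proof}
From $0\sqcup0=0$ we get $0^\theta=\emptyset$. If
$a^\theta\subseteq c^\theta$ then $d=a\sqcup\ov c$ is defined, so
$a\sqcup\ov d=c$ and $c\ominus a$ is defined. If moreover
$a^\theta=c^\theta$, then $b=c\ominus a$ has empty image. Then $b\sqcup b$ is
defined, so $b=0$ and $c=a$. This proves the first assertion. The second
follows because any two of the functions $a^\theta\times\{*\}$ have empty
composite.
\end{proof}

In logical formulas, the partial operations are given by their ternary
graphs. The logic $C^k_{\infty\omega}$ has $k$ variables, which may be
requantified, together with negation, arbitrary conjunctions and the
quantifiers $\exists^{\ge m}$ for finite $m$. Every first-order theory written
with $k$ variables is equivalent to one sentence of this logic.

\section{Partial Algebras from Constraint Systems}\label{systems}

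In this section we turn a system of constraints into a sum table that is
representable exactly when the system is solvable. The first step is
Greechie's construction \cite{Greechie}, combined with the familiar
representation by two-valued states \cite{Gudder}; compare \cite{JRZ,GJRZ}.

\begin{definition}
A \defn{diagram} is a finite nonempty set of points, covered by three-element
subsets called lines, such that every cycle in the point--line incidence
graph passes through at least five lines. Two points are \defn{collinear} if
they are distinct and lie on a common line. A \defn{transversal} is a set
meeting each line in exactly one point. A diagram is \defn{rich} if any two
non-collinear points, possibly equal, lie in a common transversal.
\end{definition}

For a diagram $H$, let $\D(H)$ have the elements $0$ and $1$, and two
elements $p,\ov p$ for each point $p$. The defined sums are
\[
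a\sqcup0=0\sqcup a=a,\qquad a\sqcup\ov a=1,\qquad
p\sqcup q=\ov r\quad\text{when $\{p,q,r\}$ is a line}.
\]
Two points lie on at most one line, so $\sqcup$ is single valued, and
inspection shows that $\D(H)$ is a sum table.

\begin{lemma}\label{diagram}
Let $\sigma$ be intersection-free. If $H$ is rich then $\D(H)$ is
$\sigma$-representable. If $\D(H)$ is $\sigma$-representable then $H$ has a
transversal.
\end{lemma}

\begin{proof}
In a representation, $p^\theta,q^\theta,r^\theta$ partition $1^\theta$ for
each line $\{p,q,r\}$. So any $x\in1^\theta$ gives a transversal
$\{p\mid x\in p^\theta\}$.

Now let $H$ be rich and let $X$ be its set of transversals. Put
$0^\theta=\emptyset$ and $p^\theta=\{T\in X\mid p\in T\}$, and extend by
complementation. Defined sums become disjoint unions. To apply
Lemma~\ref{table} we find a witness for each undefined sum.

For $p\sqcup q$, richness provides one. For $p\sqcup\ov q$ or
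$\ov q\sqcup p$, with $p\neq q$, we need a transversal containing $p$ but not
$q$. If $p,q$ are collinear, any transversal containing $p$ will do.
Otherwise take a line $\{q,r,s\}$. As there are no short cycles, $p$ is not
collinear with both $r$ and $s$, so some transversal contains $p$ and one of
them. For $\ov p\sqcup\ov q$, choose $r\ne q$ collinear with $p$ and take a
transversal containing $r$ but not $q$. These cases also show that nonzero
elements have nonempty images, which deals with the undefined sums
involving~$1$.
\end{proof}

We obtain diagrams from clauses over variables taking values in $\Z_3$. A
\defn{clause} is an ordered disjunction
$x_1\ne a_1\vee\dots\vee x_r\ne a_r$ of $r\ge3$ literals on distinct
variables. Let $\Phi$ be a finite list of clauses over a finite nonempty set
of variables. Call $\Phi$ \defn{flexible} if every assignment to at most four
variables extends to a solution.

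For each $r\ge3$, fix a tree $T_r$ with leaves $1,\dots,r$ whose inner nodes
all have degree three. We define $H(\Phi)$ as follows. Each variable $x$
contributes a line of \defn{variable points} $\{(x,0),(x,1),(x,2)\}$. Each
clause $x_1\ne a_1\vee\dots\vee x_r\ne a_r$ contributes a \defn{gadget} with
the following lines:
\begin{itemize}
\item for each edge $e=vw$ of $T_r$, an edge line $\{[e,v],[e,w],[e,*]\}$;
\item for each inner node $v$, a node line $\{[e,v]\mid v\in e\}$.
\end{itemize}
For the edge $e$ at leaf $i$, the point $[e,i]$ is the variable point
$(x_i,a_i)$. All other points of the gadget are new, and we call them
\defn{private}.

\begin{lemma}\label{gadget}
$H(\Phi)$ is a diagram. If it has a transversal then $\Phi$ has a solution.
If $\Phi$ is flexible then $H(\Phi)$ is rich.
\end{lemma}

\begin{proof}
The variable lines are disjoint and the incidence graph of each gadget is a
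tree. So a cycle must cross a gadget from one leaf to another. These leaves
belong to different variables, so the cycle makes a second such crossing.
Each crossing uses at least three lines. Hence $H(\Phi)$ is a diagram.

Given an assignment $\alpha$, a \emph{selection} in a gadget is a choice of
edges of $T_r$ in which each inner node selects exactly one incident edge, a
leaf selects its edge if and only if its literal is false, and no edge is
selected by both ends. A transversal amounts to an assignment together with a
selection in each gadget. It consists of the points $(x,\alpha(x))$, the
points $[e,v]$ such that $v$ selects $e$, and the points $[e,*]$ such that
$e$ is unselected.

If all literals of a clause are false there is no selection, as a tree has
more nodes than edges. If literal $i$ is true there is one: each inner node
selects the first edge on its path to leaf $i$. So an assignment comes from a
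transversal exactly when it is a solution.

Suppose $\Phi$ is flexible and $p,q$ are non-collinear. Call a gadget
\emph{active} if $p$ or $q$ is one of its private points. In an active
gadget, let $Q$ consist of those of $p,q$ that belong to the gadget, whether
private or not. Each point of $Q$ lies on exactly one edge line of the
gadget; mark that edge. Distinct points of $Q$ mark distinct edges, so
deleting the marked edges leaves $|Q|+1$ components. Every component contains
a leaf of $T_r$, because one of the three branches at any inner node has no
marked edge. Choose such a leaf as the \emph{root} of each component. A leaf
whose edge is marked is necessarily a root. We require of $\alpha$ that
\begin{enumerate}
\item[(a)] $\alpha(x)=a$ whenever $(x,a)\in\{p,q\}$;
\item[(b)] the literal at each root is true, unless its variable point is
in~$Q$.
\end{enumerate}
These requirements are consistent and involve at most four variables, as the
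following cases show.
\begin{itemize}
\item If no gadget is active, then $p,q$ are equal or belong to different
variables.
\item If an active gadget contains both $p$ and $q$, there are at most three
roots. They have different variables and carry one requirement each.
\item If just one gadget is active and, say, $q=(x,b)$ is outside it, there
are two roots. A root literal on $x$ has the form $x\ne a$ with $a\ne b$.
\item If two gadgets are active, four literals must be true. At most two
concern any one variable, which leaves it a value.
\end{itemize}
Hence some solution $\alpha$ satisfies (a) and (b).

In inactive gadgets take any selection for $\alpha$. In an active gadget, let
an inner node $v$ select $e$ if $[e,v]\in Q$; by non-collinearity there is at
most one such $e$. Let every other inner node select the first edge towards
its root. An unmarked edge is then selected, if at all, only by its end
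further from the root. A marked edge $e$ is selected by an end $v$ exactly
when $[e,v]\in Q$; for leaves this follows from (a) and (b). Exactly one
point of $Q$ lies on the line of $e$. So we have a selection, and the
resulting transversal contains $p$ and $q$.
\end{proof}

A \defn{system} $S$ is a finite nonempty set of variables with a finite list
of constraints. Each constraint consists of a tuple of two or three distinct
variables and a set of permitted tuples over $\Z_3$. To obtain flexibility we
spread each variable over several new ones. This idea is Gottlob's
\cite{Gottlob}; we use sums, so that translations remain symmetries.

Replace each variable $x$ by five \defn{shares} $x^1,\dots,x^5$. For each
constraint on $(x_1,\dots,x_r)$ and each array $(a_i^j)$ over $\Z_3$ such
that $(\sum_ja_1^j,\dots,\sum_ja_r^j)$ is not permitted, form the clause
\[
\bigvee_{i=1}^r\ \bigvee_{j=1}^5\ x_i^j\ne a_i^j .
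\]
Let $\Phi(S)$ be the list of these clauses and put $\A(S)=\D(H(\Phi(S)))$.

\begin{proposition}\label{encode}
The number of elements of $\A(S)$ is at most a constant times the number of
variables and constraints of $S$. For intersection-free $\sigma$, the partial
algebra $\A(S)$ is $\sigma$-representable if and only if $S$ is solvable.
\end{proposition}

\begin{proof}
Each variable and each constraint contributes boundedly many points. An
assignment solves $\Phi(S)$ exactly when the sums of the shares solve $S$.
Fixing four shares leaves a free share of every variable, so $\Phi(S)$ is
flexible if $S$ is solvable. Now apply Lemmas~\ref{diagram}
and~\ref{gadget}.
\end{proof}

\section{Non-axiomatisability}\label{nonax}

Let $v_\sigma(n)$ be the least $k$ such that some first-order theory with $k$
variables holds, among $\sigma$-structures with at most $n$ elements, in
precisely the representable ones. Up to isomorphism there are finitely many
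such structures, and each is characterised by a sentence with $n+1$
variables. Hence $v_\sigma(n)\le n+1$. We show that no theory improves on
this listing by more than a constant factor.

\begin{theorem}\label{main}
There is $c>0$ with the following property. For every intersection-free
$\sigma$ and all sufficiently large $n$, there are partial algebras $\A$ and
$\B$, with at most $n$ elements each, such that
\begin{enumerate}
\item $\A$ is $\sigma$-representable and $\B$ is not;
\item $\A$ and $\B$ satisfy the same sentences of
$C^{\lfloor cn\rfloor}_{\infty\omega}$.
\end{enumerate}
Consequently $v_\sigma(n)=\Theta(n)$, and $\sigma$-representability has no
finite-variable axiomatisation, even among finite structures.
\end{theorem}

\begin{proof}
We use the existence of cubic expanders \cite{Bollobas}. There is
$\varepsilon>0$ such that for every sufficiently large even $N$ there is a
$3$-regular graph $\Gamma=(V,E)$ on $N$ vertices in which at least
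$\varepsilon|U|$ edges leave each $U\subseteq V$ with $|U|\le N/2$. In
particular $\Gamma$ is connected. Put $k=\lfloor\varepsilon N/13\rfloor$.

If $Z\subseteq E$ and $|Z|\le3k$, then $\Gamma-Z$ has a component with more
than $N/2$ vertices. Otherwise some union $U$ of components has
$N/4\le|U|\le N/2$, giving $|Z|\ge\varepsilon N/4>3k$. Call this component
$L(Z)$. Note that $Z\subseteq Z'$ implies $L(Z')\subseteq L(Z)$.

Orient the edges, and fix an order on the three edges at each vertex. For
$t\colon E\to\Z_3$, let $\partial t(v)$ be the sum of $t$ over the edges
entering $v$ minus its sum over those leaving $v$. For
$\chi\colon V\to\Z_3$, let $S_\chi$ be the system with a variable $x_e$ for
each edge and the constraint $\partial x(v)=\chi(v)$ for each vertex. Write
$\A_\chi=\A(S_\chi)$, and write $\delta_v$ for the indicator function of $v$.
Fix a vertex $v_0$ and put
\[
\A=\A_0,\qquad \B=\A_{\delta_{v_0}}.
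\]
The system $S_0$ is solvable. The system $S_{\delta_{v_0}}$ is not, since
$\sum_v\partial x(v)=0$. By Proposition~\ref{encode}, (1) holds and both
algebras have at most $dN$ elements, for an absolute constant $d$. Taking $N$
to be the largest even number with $dN\le n$, it remains to show that $\A$
and $\B$ agree on $C^k_{\infty\omega}$.

Divide each $\A_\chi$ into \emph{parts}, each with a \emph{support} of at
most three edges. One part is $\{0,1\}$, with empty support. The part of an
edge $e$ consists of all $p,\ov p$ with $p$ a variable point of a share of
$x_e$, and its support is $\{e\}$. The part of a vertex $v$ consists of all
$p,\ov p$ with $p$ private to a clause of the constraint at $v$, and its
support is the set of edges at $v$. We name a private point by its vertex,
its clause and its position in the gadget.

Given $t$, replace $(x_e^1,a)$ by $(x_e^1,a+t(e))$ for all $e$ and $a$, and
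leave the other shares alone. This carries the clauses for $\chi=0$
bijectively to those for $\chi=\partial t$. Sending private points to the
same positions in the corresponding gadgets, we obtain an isomorphism
$\tau_t\colon\A\to\A_{\partial t}$. We record two facts.
\begin{enumerate}
\item[(i)] The map $\tau_t$ takes each part onto the corresponding part, and
its restriction to a part depends only on the values of $t$ on the support.
\item[(ii)] If $\chi$ and $\chi'$ agree except at $z$, then outside the part
of $z$ the algebras $\A_\chi$ and $\A_{\chi'}$ have the same elements, and
these satisfy the same atomic formulas.
\end{enumerate}
For (ii), observe that every line of a gadget at $z$ contains a private
point, so each sum $p\sqcup q=\ov r$ arising from it involves the part of
$z$. Terms involving composition always have value $0$.

Call $t$ \emph{good for} $Z$ if $\delta_{v_0}-\partial t=\delta_z$ for some
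$z\in L(Z)$. For a tuple $\vec a$ of at most $k$ elements of $\A$, let
$Z(\vec a)$ be the union of the supports of their parts. If $t$ is good for
$Z(\vec a)$, then $z$ is not isolated in $\Gamma-Z(\vec a)$, so no entry of
$\vec a$ lies in the part of $z$. By (ii), $\tau_t(\vec a)$ is therefore a
tuple in $\B$. We claim that for all such $\vec a$ and $t$, and all
$\varphi(\vec x)$ in $C^k_{\infty\omega}$,
\begin{equation}\label{claim}
\A\models\varphi(\vec a)\iff\B\models\varphi(\tau_t(\vec a)).
\end{equation}

The proof is by induction on $\varphi$ and amounts to a strategy in Hella's
bijective game \cite{Hella}. The atomic case follows from (ii), and negations
and conjunctions are immediate. Let $\varphi$ be $\exists^{\ge m}y\,\psi$.
Discarding an entry of $\vec a$ keeps $t$ good, so we may assume that $y$ is
not in $\vec x$. Then $\vec a$ has at most $k-1$ entries.

For each part $\Pi$ of $\A$, let $Z_\Pi$ be the union of $Z(\vec a)$ and the
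support of $\Pi$. Choose $z'\in L(Z_\Pi)\subseteq L(Z(\vec a))$. Some path
joins $z$ to $z'$ in $\Gamma-Z(\vec a)$. Giving its edges suitable values
$\pm1$, and all other edges the value $0$, we get $g\colon E\to\Z_3$ with
$\partial g=\delta_z-\delta_{z'}$. Then $t_\Pi=t+g$ is good for $Z_\Pi$ and
agrees with $t$ on $Z(\vec a)$. By (i) and (ii), the map $\tau_{t_\Pi}$
agrees with $\tau_t$ on $\vec a$ and takes $\Pi$ bijectively to the
corresponding part of $\B$.

Let $h\colon\A\to\B$ act as $\tau_{t_\Pi}$ on each $\Pi$. Then $h$ is a
bijection, and the induction hypothesis gives, for every $b\in\A$,
\[
\A\models\psi(\vec a,b)\iff\B\models\psi(\tau_t(\vec a),h(b)).
\]
So $\psi$ has equally many witnesses on the two sides, proving
\eqref{claim}. Finally, $t=0$ is good for $\emptyset$, so \eqref{claim}
applies to all sentences.
\end{proof}

\begin{remark}
By Greechie's theorem that diagrams without cycles of fewer than five lines
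yield orthomodular lattices \cite{Greechie}, our examples are orthomodular
lattices of height three, with $\sqcup$ the join of orthogonal elements. The
diagram of $\B$ has no transversal, so $\B$ has no two-valued state. The
lower bound thus applies to every class that contains the finite
set-representable orthomodular lattices and excludes those with no two-valued
state, all viewed as partial $\sqcup$-algebras.
\end{remark}

\section{Complete Representations}\label{complete}

We now determine how far complete representability is from being first-order
definable. Recall from \cite{Kechris} that a subset of a Polish space is
$\Sig$ if it is the projection of a coanalytic set. It is
\defn{$\Sig$-complete} if, in addition, every $\Sig$ subset of
$\omega^\omega$ is a continuous preimage of it. Such a set is not analytic.
The $\sigma$-structures with domain $\omega$ form a Polish space in the usual
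way.

For a graph $G$, let $\F(G)$ have two elements $K$ and $\ov K$ for each
finite clique $K$, with $0=\emptyset$. The defined sums are
\begin{align*}
K\sqcup L&=K\cup L&&\text{if $K\cap L=\emptyset$ and $K\cup L$ is a clique},\\
K\sqcup\ov L=\ov L\sqcup K&=\ov{L\setminus K}&&\text{if $K\subseteq L$}.
\end{align*}
This is a sum table. Call an independent set \defn{strong} if it meets every
infinite maximal clique; a finite analogue appears in \cite{MRD}. Call $G$
\defn{ample} if for every finite independent set $I$ and every finite set $W$
disjoint from $I$, some strong independent set includes $I$ and misses~$W$.

\begin{lemma}\label{ample}
Let $\sigma$ be intersection-free. If $G$ is ample then $\F(G)$ is completely
$\sigma$-representable. If $\F(G)$ is completely $\sigma$-representable then
$G$ has a strong independent set.
\end{lemma}

\begin{proof}
Let $Q$ be an infinite maximal clique. The set $\{\{v\}\mid v\in Q\}$ is
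pairwise combinable, and no finite clique is an upper bound for it. If
$\ov L$ is an upper bound then $L$ is disjoint from $Q$ and $L\cup Q$ is a
clique, so $L=\emptyset$. Hence the supremum is $1$. It follows that if
$\theta$ is complete and $x\in1^\theta$, then the independent set
$\{v\mid x\in\{v\}^\theta\}$ is strong.

Now let $G$ be ample and let $X$ be the set of strong independent sets. Put
$K^\theta=\{I\in X\mid I\cap K\ne\emptyset\}$ and
$\ov K^{\,\theta}=X\setminus K^\theta$. An independent set meets a clique at
most once, so defined sums become disjoint unions. If $K\sqcup L$ is
undefined, there are equal or nonadjacent $u\in K$ and $v\in L$, and some
member of $X$ contains both. If $K\not\subseteq L$, some member of $X$ meets
$K$ and misses $L$. For any $K$ and $L$, some member misses both. So
Lemma~\ref{table} applies, and it remains to check that $\theta$ is complete.

Let $S$ be pairwise combinable with supremum $a$. Certainly
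$\bigcup_{s\in S}s^\theta\subseteq a^\theta$. If $S$ is finite, its sum is an
upper bound whose image is this union, so equality holds. Suppose $S$ is
infinite. Each $\ov L$ is combinable with only finitely many elements, so $S$
consists of cliques and $\bigcup S$ is an infinite clique. Let $I\in X$ miss
$\bigcup S$. Then $I$ contains a vertex $v\notin\bigcup S$ of a maximal
clique extending $\bigcup S$. The element $\ov{\{v\}}$ is an upper bound of
$S$ whose image omits $I$. Hence $I\notin a^\theta$.
\end{proof}

\begin{theorem}\label{sigma}
For every intersection-free $\sigma$, the set of completely
$\sigma$-representable structures with domain $\omega$ is $\Sig$-complete.
\end{theorem}

\begin{proof}
By Lemma~\ref{small}, a structure belongs to the set exactly when there is a
representation over the base $\omega$ that satisfies the completeness
condition for every $S\subseteq\omega$. Apart from these two quantifiers the
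statement is arithmetical, so the set is $\Sig$.

Let $Y=\{z\mid\exists r\ (z,r)\in C\}$, where
$C\subseteq\omega^\omega\times\omega^\omega$ is coanalytic. We may assume
that membership of $(z,r)$ in $C$ is unaffected by changing finitely many
values of $r$. Indeed, closing $C$ under such changes leaves $Y$ unaltered,
and the closure is a countable union of continuous preimages of $C$, hence
coanalytic. By the tree representation of analytic sets
\cite[Section~25]{Kechris}, there is a tree $T$ on $\omega^3$ such that
\[
(z,r)\notin C\iff
\exists f\in\omega^\omega\ \forall n\ (z\res n,r\res n,f\res n)\in T.
\]

Define a graph $G_z$ with two kinds of vertex. The \emph{cells} are the pairs
$(n,i)\in\omega^2$. The \emph{nodes} are the pairs $(s,t)$ of sequences of a
common length $m\ge1$ with $(z\res m,s,t)\in T$. Join distinct cells in the
same column $\{n\}\times\omega$. Join distinct nodes when one extends the
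other. Join each node $(s,t)$ of length $n+1$ to the cell $(n,s(n))$. A
clique with both kinds of vertex has just two elements. So the infinite
maximal cliques are the columns and the infinite branches of nodes.

Suppose $z\notin Y$ and $I$ is a strong independent set. The cells of $I$ are
the graph of a function $r$. Since $(z,r)\notin C$, there is a branch of the
form $\{(r\res m,f\res m)\mid m\ge1\}$. Every node on it is adjacent to a
cell of $I$, so $I$ misses the branch, a contradiction.

Suppose instead that $(z,r)\in C$. We show that $G_z$ is ample. Let $I$ and
$W$ be disjoint and finite, with $I$ independent. Columns are infinite, so
after changing finitely many values of $r$ we may assume that
$R=\{(n,r(n))\mid n\in\omega\}$ contains the cells of $I$, misses $W$, and
contains no neighbour of a node of $I$. Call a node \emph{eligible} if it is
longer than all nodes in $I\cup W$, extends no node of $I$ and has no
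neighbour in $R$. Let $M$ be the set of eligible nodes that extend no other
eligible node. Then $I\cup R\cup M$ is independent, misses $W$ and meets
every column. A branch given by $(r',f)$ has $(z,r')\notin C$, so $r'$
differs from $r$ in infinitely many places. If the branch misses $I$, it
therefore contains an eligible node, and hence meets $M$.

By Lemma~\ref{ample}, $\F(G_z)$ is completely representable if and only if
$z\in Y$. All the $\F(G_z)$ are infinite subalgebras of one countable sum
table, and whether a given element belongs to $\F(G_z)$ depends on finitely
many values of $z$. Listing the elements in a fixed order of type $\omega$
thus gives a continuous reduction.
\end{proof}

\begin{corollary}
For intersection-free $\sigma$, no sentence of $L_{\omega_1\omega}$ defines
complete $\sigma$-representability, even among countable structures. Nor is
the class pseudoelementary by means of a countable theory.
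\end{corollary}

\begin{proof}
In the first case the set in Theorem~\ref{sigma} would be Borel. In the
second it would be analytic, by the L\"owenheim--Skolem theorem.
\end{proof}

By contrast, the completely representable distributive lattices form a class
that is not elementary but is pseudoelementary \cite{EH}.

\section{Signatures Including Intersection}\label{meet}

In this section we show that Theorem~\ref{main} covers every signature it
could. Set signatures containing $\wedge$ are finitely axiomatised in
\cite[Section~6]{HM}. The function signatures are the subject of
\cite[Problem~7.5]{HM}. Our treatment extends the representation of
semigroups of functions with intersection \cite{Schein,Garvatskii}. To force
domains to overlap we use maximal pairs of filters, as is done for contact
lattices \cite{DMVW}.

Let $\sigma$ be a function signature containing $\wedge$ and, for now, $0$.
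Write $a\le b$ for $a\wedge b=a$, and $a\perp b$ for `$a\sqcup b$ is
defined'. Write composition as juxtaposition, binding more tightly than
$\wedge$. Let $\iota$ be a formal identity for juxtaposition. Put
$A^\iota=A\cup\{\iota\}$ if composition is present, and $A^\iota=\{\iota\}$
otherwise. The letters $s,t,u,v,w$ range over $A^\iota$, so an axiom
containing them abbreviates finitely many ordinary axioms.
\begin{enumerate}
\item[(A1)] The partial operations are single valued, and $\wedge$ is a
semilattice operation with least element $0$.
\item[(A2)] If composition is present, it is associative, $a0=0a=0$,
$a(b\wedge c)=ab\wedge ac$, and $a\le b$ implies $ac\le bc$.
\item[(A3)] $(a\wedge b)u\wedge(b\wedge c)w\le(a\wedge c)w$.
\item[(A4)] If $P(a,b,c)$ then $a\le c$, $b\le c$, $a\wedge b=0$ and
$P(sa,sb,sc)$.
\item[(A5)] If $P(a,b,c)$, $d\wedge au\le e$ and $d\wedge bu\le e$, then
$d\wedge cu\le e$.
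\end{enumerate}
If $\ominus\in\sigma$ we add one more axiom.
\begin{enumerate}
\item[(A6)] If $a\le c$ then $c\ominus a$ is defined.
\end{enumerate}
If $\sqcup\in\sigma$ we add three more.
\begin{enumerate}
\item[(A7)] The relation $\perp$ is symmetric, $0\perp a$, and
$a\le b\perp c$ implies $a\perp c$.
\item[(A8)] If $P(a,b,c)$, $(d\wedge au)\perp e$ and $(d\wedge bu)\perp e$,
then $(d\wedge cu)\perp e$.
\item[(A9)] If $d\le(a\wedge b)u$, $e\le(b\wedge c)w$ and
$d\perp(e\wedge(a\wedge c)w)$, then $d\perp e$.
\end{enumerate}

\begin{theorem}\label{finite}
For every function signature $\sigma$ containing $\wedge$, the class of
$\sigma$-representable partial algebras is finitely axiomatisable. If
$0\in\sigma$, the axioms above define it.
\end{theorem}

\begin{proof}
Assume first that $0\in\sigma$. Axioms (A1), (A2), (A6) and (A7) are plainly
sound. If the function $c$ is the disjoint union of $a$ and $b$, then $sc$ is
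the disjoint union of $sa$ and $sb$, and $cu=au\cup bu$. This gives (A4),
(A5) and (A8). If $(a\wedge b)u$ and $(b\wedge c)w$ are both defined at $x$,
then $a,b,c$ agree at $x$, so $(a\wedge c)w$ is defined at $x$ and agrees
there with $(b\wedge c)w$. This gives (A3) and (A9).

Now let $\A$ satisfy the axioms. Call $D\subseteq A$ a \emph{site} if
\begin{enumerate}
\item[(D1)] $0\notin D$, the set $D$ is upward closed, and $au\in D$ implies
$a\in D$;
\item[(D2)] $a\wedge b\in D$ and $(b\wedge c)w\in D$ imply
$(a\wedge c)w\in D$;
\item[(D3)] $P(a,b,c)$ and $c\in D$ imply $a\in D$ or $b\in D$.
\end{enumerate}
A site is meant to be the set of functions defined at one point. By (D2),
putting $a\sim b$ when $a\wedge b\in D$ defines an equivalence relation on
$D$. On the set of its classes, together with a new point $[\iota]$, define
\[
\theta_D(a)=\{([s],[sa])\mid s\in A^\iota,\ sa\in D\}.
\]
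If $s\sim t$ and $sa\in D$, then $(t\wedge s)a\in D$ by (D2). As
$(t\wedge s)a\le ta\wedge sa$, we get $ta\in D$ and $ta\sim sa$. So
$\theta_D(a)$ is a function, and for $s\in A^\iota\cap(D\cup\{\iota\})$ it is
defined at $[s]$ exactly when $sa\in D$.

Clearly $\theta_D(0)=\emptyset$. Composition, if present, is preserved by
associativity and (D1). Next, $s(a\wedge b)=sa\wedge sb$ lies in $D$ exactly
when $sa,sb\in D$ and $sa\sim sb$, and it is then equivalent to both. So
$\wedge$ is preserved. Finally, if $P(a,b,c)$ then (A4) and (D3) show that
$\theta_D(c)$ is the disjoint union of $\theta_D(a)$ and $\theta_D(b)$.

Let $a^\theta$ be the union of the $\theta_D(a)$ over all sites, taken on
disjoint bases. Then $\theta$ preserves the total operations and all defined
instances of the partial ones. It suffices to prove the following.
\begin{enumerate}
\item[(i)] If $a\not\le b$, some site contains $a$ but not $a\wedge b$.
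\item[(ii)] If $\sqcup\in\sigma$ and $a\not\perp b$, some site contains both
$a$ and $b$.
\end{enumerate}
Indeed, evaluating at $[\iota]$, statement (i) shows that
$a^\theta\subseteq b^\theta$ implies $a\le b$. So $\theta$ is injective and,
by (A6), represents $\ominus$ correctly. Statement (ii) shows that the
domains of $a^\theta$ and $b^\theta$ meet whenever $a\sqcup b$ is undefined.

A \emph{filter} is a nonempty upward closed set that is closed under
$\wedge$. Call a filter $F$ \emph{prime} if $0\notin F$, and $P(a,b,c)$ and
$cu\in F$ imply $au\in F$ or $bu\in F$. For prime $F$, the set
\[
D_F=\{a\mid au\in F\text{ for some }u\in A^\iota\}
\]
includes $F$ and is a site: (D1) follows from (A2), (D2) from (A3), and (D3)
from primeness.

For (i), use Zorn's lemma to take a filter $F$ maximal subject to $a\in F$
and $b\notin F$. For each $x\notin F$ there is $d\in F$ with
$d\wedge x\le b$, and one $d$ can serve for any two such $x$. So $F$ is prime
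by (A5). An instance of (A3) is $(b\wedge a)u\wedge a\le b\wedge a$. Hence
$a\wedge b\in D_F$ would give $b\in F$, and $D_F$ is the required site.

For (ii), take a pair of filters $(F,G)$ maximal subject to $a\in F$,
$b\in G$ and $d\not\perp e$ for all $d\in F$, $e\in G$. By (A7) the two
principal filters form such a pair, so Zorn's lemma applies, and neither $F$
nor $G$ contains $0$. For each $x\notin F$ there are $d\in F$ and $e\in G$
with $(d\wedge x)\perp e$, and symmetrically for $G$. By (A7) we may replace
$d$ and $e$ by smaller members of their filters. So both filters are prime by
(A8).

We claim that $D_F\cup D_G$ is a site. By symmetry, the only case to check is
(D2) with $a'\wedge b'\in D_F$ and $(b'\wedge c')w\in D_G$. Choose $u,v$ with
$(a'\wedge b')u\in F$ and $(b'\wedge c')wv\in G$. If
$(a'\wedge c')wv\notin G$, there are $d\in F$ and $e\in G$ with
$d\perp(e\wedge(a'\wedge c')wv)$. We may take $d\le(a'\wedge b')u$ and
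$e\le(b'\wedge c')wv$. Then (A9) gives $d\perp e$, a contradiction. Hence
$(a'\wedge c')w\in D_G$, proving the claim and (ii).

Finally, let $0\notin\sigma$ and put $\sigma_0=\sigma\cup\{0\}$. We claim
that $\A$ is $\sigma$-representable if and only if one of the following
holds.
\begin{itemize}
\item Interpreting $0$ as some element makes $\A$ $\sigma_0$-representable.
\item The signature omits $\ominus$, the operation $\sqcup$ is nowhere
defined, and $\A$ becomes $\sigma_0$-representable on adjoining a new element
$0$ that is absorbing for the total operations and an identity for $\sqcup$.
\end{itemize}
Either condition clearly yields a $\sigma$-representation. Conversely, if the
image of a representation contains $\emptyset$ then the first holds. If it
does not, then $\ominus$ is absent and no sum is defined, since $a\ominus a$
and the intersection of two summands would be empty. Adding $\emptyset$ to
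the image then shows that the second holds. Each condition is expressed by
one first-order sentence. For the second, split each quantifier in the
$\sigma_0$-axioms according to whether its variable denotes the new element.
\end{proof}

Theorems~\ref{main} and~\ref{finite}, with \cite[Section~6]{HM}, classify all
the signatures.

\begin{corollary}\label{dichotomy}
For any set or function signature $\sigma$, the following are equivalent.
\begin{enumerate}
\item $\sigma$ contains $\wedge$.
\item The $\sigma$-representation class is finitely axiomatisable.
\item The $\sigma$-representation class has a finite-variable axiomatisation.
\item $v_\sigma(n)=o(n)$.
\end{enumerate}
\end{corollary}

\section{Decidability and Complexity}\label{dec}

We end with Problems~7.2 and~7.4 of \cite{HM}. As noted in the introduction,
the hardness in the next result is essentially known
\cite{Jackson,JRZ,GJRZ}. We include it because it now follows at once for
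every intersection-free signature.

\begin{corollary}
Deciding whether a finite partial algebra is $\sigma$-representable is
NP-complete if $\sigma$ is intersection-free, and takes polynomial time
otherwise.
\end{corollary}

\begin{proof}
Lemma~\ref{small} puts the problem in NP. A graph is $3$-colourable exactly
when the system $S$ with a constraint $x\ne y$ for each edge $xy$ is
solvable. The map $S\mapsto\A(S)$ is computable in polynomial time, so
Proposition~\ref{encode} gives hardness. If $\wedge\in\sigma$, we need only
evaluate a fixed sentence.
\end{proof}

\begin{theorem}
Let $\sigma$ be a function signature or an intersection-free set signature.
It is undecidable whether a first-order sentence has a $\sigma$-representable
model.
\end{theorem}

\begin{proof}
An intersection-free set signature has the same representation class as the
corresponding function signature \cite[Proposition~2.9]{HM}, so we consider
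functions. Satisfiability in graphs is undecidable \cite{ELTT}. The same
follows for triangle-free graphs, since a graph is uniformly definable in the
result of subdividing each edge and attaching three leaves to each original
vertex.

Let $G$ be triangle-free. For each vertex $v$, let $f_v$ be the constant
function with a new value $*_v$ and with domain
$\{\{v,w\}\mid w=v\text{ or $w$ is not adjacent to }v\}$. These functions are
nonempty and pairwise disjoint, and two of them have disjoint domains exactly
when the vertices are adjacent. Take $\emptyset$, the functions $f_v$, and
the unions $f_v\cup f_w$ for edges $vw$. This family is closed under all the
operations, because $G$ has no triangles and all composites are empty. We
recover $G$ as the graph on the $\lesssim$-atoms in which distinct atoms are
adjacent when they have a common upper bound.

This definition is first-order. So a sentence $\varphi$ has a triangle-free
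model if and only if some representable algebra satisfies `the atoms form a
nonempty triangle-free graph in which $\varphi$ holds'.
\end{proof}

We have not tried to optimise the constant in Theorem~\ref{main}, and
Theorem~\ref{sigma} does not treat intersection. This leaves two questions.

\begin{problem}
For intersection-free $\sigma$, does $v_\sigma(n)/n$ converge, and if so to
what limit?
\end{problem}

\begin{problem}
For which signatures containing $\wedge$ is complete representability
first-order definable?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AGK}
S.~Abramsky, G.~Gottlob, and P.~G. Kolaitis, \emph{Robust constraint
satisfaction and local hidden variables in quantum mechanics}, IJCAI, 2013,
pp.~440--446.

\bibitem{ABD}
A.~Atserias, A.~Bulatov, and A.~Dawar, \emph{Affine systems of equations and
counting infinitary logic}, Theoretical Computer Science \textbf{410} (2009),
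1666--1683.

\bibitem{Bollobas}
B.~Bollob\'as, \emph{The isoperimetric number of random regular graphs},
European Journal of Combinatorics \textbf{9} (1988), 241--244.

\bibitem{CFI}
J.-Y. Cai, M.~F\"urer, and N.~Immerman, \emph{An optimal lower bound on the
number of variables for graph identification}, Combinatorica \textbf{12}
(1992), 389--410.

\bibitem{DW}
A.~Dawar and P.~Wang, \emph{Definability of semidefinite programming and
Lasserre lower bounds for CSPs}, LICS, 2017.

\bibitem{DMVW}
I.~D\"untsch, W.~MacCaull, D.~Vakarelov, and M.~Winter, \emph{Distributive
contact lattices: topological representations}, Journal of Logic and
Algebraic Programming \textbf{76} (2008), 18--34.

\bibitem{EH}
R.~Egrot and R.~Hirsch, \emph{Completely representable lattices}, Algebra
Universalis \textbf{67} (2012), 205--217.

\bibitem{ELTT}
Yu.~L. Ershov, I.~A. Lavrov, A.~D. Taimanov, and M.~A. Taitslin,
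\emph{Elementary theories}, Russian Mathematical Surveys \textbf{20} (1965),
no.~4, 35--105.

\bibitem{GJRZ}
Z.~Gao, M.~Jackson, M.~Ren, and X.~Zhao, \emph{The finite basis problem for
additively idempotent semirings that relate to $S_7$}, arXiv:2501.19049.

\bibitem{Garvatskii}
V.~S. Garvatskii, \emph{$\cap$-semigroups of transformations} (Russian),
Theory of Semigroups and its Applications, vol.~2, Saratov, 1971.

\bibitem{Gottlob}
G.~Gottlob, \emph{On minimal constraint networks}, Artificial Intelligence
\textbf{191--192} (2012), 42--60.

\bibitem{Greechie}
R.~J. Greechie, \emph{Orthomodular lattices admitting no states}, Journal of
Combinatorial Theory, Series A \textbf{10} (1971), 119--132.

\bibitem{Gudder}
S.~P. Gudder, \emph{Stochastic methods in quantum mechanics}, North-Holland,
1979.

\bibitem{HJ}
L.~Ham and M.~Jackson, \emph{All or nothing: toward a promise problem
dichotomy for constraint problems}, arXiv:1611.00886.

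\bibitem{Hella}
L.~Hella, \emph{Logical hierarchies in PTIME}, Information and Computation
\textbf{129} (1996), 1--19.

\bibitem{HM}
R.~Hirsch and B.~McLean, \emph{Disjoint-union partial algebras}, Logical
Methods in Computer Science \textbf{13} (2017), no.~2:10, 1--31.

\bibitem{Jackson}
M.~Jackson, \emph{Flexible constraint satisfiability and a problem in
semigroup theory}, arXiv:1512.03127.

\bibitem{JRZ}
M.~Jackson, M.~Ren, and X.~Zhao, \emph{Nonfinitely based ai-semirings with
finitely based semigroup reducts}, arXiv:2112.13918.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{MRD}
K.~McAvaney, J.~Robertson, and D.~DeTemple, \emph{A characterization and
hereditary properties for partition graphs}, Discrete Mathematics
\textbf{113} (1993), 131--142.

\bibitem{Reynolds}
J.~C. Reynolds, \emph{Separation logic: a logic for shared mutable data
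structures}, LICS, 2002, pp.~55--74.

\bibitem{Schein}
B.~M. Schein, \emph{Relation algebras and function semigroups}, Semigroup
Forum \textbf{1} (1970), 1--62.

\end{thebibliography}

\end{document}
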